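\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\CAT}{CAT}

\title{Counting Surface Subgroups from Two Crossing Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han, Rao and Wan proved that, for large $g$, a cusped hyperbolic $3$-manifold has between $(C_2g)^{2g}$ and $(C_1g)^{2g}$ quasi-Fuchsian surface subgroups of genus at most $g$, counted up to conjugacy or up to commensurability. We give a short proof. The lower bound starts from any two quasi-Fuchsian surfaces whose limit sets cross, and builds all the required surfaces in one negatively curved $2$-complex. It needs no nearly geodesic surfaces, bending estimates, maximality theorem or character theory. The upper bound is a direct count of labelled graphs.
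\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main Results}
Throughout, $M=\HH^3/\Gamma$ is a \emph{cusped} hyperbolic $3$-manifold: $\Gamma$ is a torsion-free lattice in $\mathrm{PSL}(2,\mathbb C)$ which is not cocompact. A \emph{surface subgroup} of genus $g\geq2$ is a subgroup isomorphic to the fundamental group of the closed orientable surface of that genus. A finitely generated subgroup is \emph{convex cocompact} if its orbit maps to $\HH^3$ are quasi-isometric embeddings. The convex cocompact surface subgroups are exactly the \emph{quasi-Fuchsian} (QF) ones. We call two subgroups \emph{commensurable} if they have a common finite-index subgroup after one of them is conjugated in $\Gamma$.

The QF surface subgroups of genus at most $g$ fall into $s(g,M)$ conjugacy classes and $n(g,M)$ commensurability classes. We give a new proof of the main theorem of Han--Rao--Wan \cite[Theorem 1.1]{HRW}.

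\begin{theorem}\label{main}
For every cusped hyperbolic $3$-manifold $M$ there are $C_1,C_2>0$ such that
\[
(C_2g)^{2g}\leq n(g,M)\leq s(g,M)\leq (C_1g)^{2g}
\]
once $g$ is large enough. One can choose $C_1$ in terms of the systole of $M$ and the volume of a compact core alone.
\end{theorem}

\subsection*{Related Results}
For closed manifolds, Masters \cite{Mas} proved an upper bound of the form $g^{cg}$, and a lower bound of that form in the presence of a self-transverse totally geodesic surface. Kahn--Markovi\'c \cite{KMcount} obtained the order $(cg)^{2g}$ for all closed manifolds, building on their surface subgroup theorem \cite{KM}. In cusped manifolds, closed QF surfaces were found by Masters--Zhang \cite{MZ1,MZ2} and Baker--Cooper \cite{BC15}. Cooper--Futer \cite{CF} and Kahn--Wright \cite{KW} showed that such surfaces are ubiquitous.

The lower bound of \cite{HRW} adapts that of \cite{KMcount} and has four ingredients. The equidistribution of good pants and hamster wheels, taken from inside the Kahn--Wright construction, gives two nearly geodesic surfaces which meet almost orthogonally along a common cuff. A bending theorem shows that cutting and regluing their covers gives QF surfaces. A further theorem shows that the resulting groups are maximal. Finally, the covers are counted using the character-theoretic asymptotics of M\"uller--Puchta \cite{MP}.

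Our proof dispenses with all four. Some existence theorem is unavoidable, since Theorem~\ref{main} implies that closed QF surfaces exist. We quote only the statement of ubiquity, and use it only to obtain two subgroups whose limit sets cross. The other inputs are Scott's separability theorem, the existence of pleated surfaces, and textbook facts about negative curvature.

Several ideas come from earlier work. Cutting a cover along a degree-one lift of a curve, and recognizing it from the universal cover of the cut surface, is due to Masters \cite[Section 3]{Mas}. Baker--Cooper \cite[Corollary 8.6]{BC08} glued covers of two surfaces along a common subsurface. The combination lemma behind this goes back to Gitik \cite{Git}, and we include a proof. Our closed surfaces are modelled on the tubed surfaces of Freedman--Freedman \cite{FF} and Cooper--Long--Reid \cite{CLR}, with a surface of higher genus in the role of the cusp torus. The upper bound follows the strategy of \cite{Mas,KMcount,HRW}, shortened by the remark at the end of \cite[Section 2]{KMcount} that a tree with $2g$ additional edges already determines the surface.

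\subsection*{Proof Outline}
For the upper bound, we divide a pleated surface into small cells with $O(g)$ edges in total, and erase edges until a single face remains. If the edges in the cusps are erased first and the leaves are pruned at the end, the remaining graph stays near the compact core. The subgroup is thus recorded by a graph of rank $2g$ whose $O(g)$ edges carry labels from a fixed finite set.

For the lower bound, two crossing surfaces give a convex cocompact subgroup $\pi_1(X)<\Gamma$. The complex $X$ consists of a closed hyperbolic surface $S$, with a compact hyperbolic surface $P$ attached along closed geodesics. We join corresponding boundary curves of two copies of $P$ by finite covers of $S$, each cut open along one curve. The resulting closed surface lifts to an isometrically embedded plane in the $\CAT(-1)$ space $\widetilde X$, so it is QF. Each boundary curve gets its own cover, and for this reason we need no control on how the two original surfaces intersect. We then let one of the covers vary. The plane determines that cover, and a commensurability class contains only $O(g)$ of the surfaces obtained. The pigeonhole principle supplies enough covers.

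\subsection*{Organization}
Section~\ref{sec:upper} contains the upper bound and Section~\ref{sec:lower} the lower bound. The two sections are independent.

\section{The Upper Bound}\label{sec:upper}

Let $\sys(M)$ be the least length of a closed geodesic in $M$, let $\mu$ be a Margulis constant for $\HH^3$, and put
\[
\epsilon=\tfrac14\min\{\sys(M),\mu\},\qquad k=\lceil 48/\epsilon^2\rceil+6 .
\]
For $r\leq2\epsilon$, the set $M_{<r}$ where the injectivity radius is less than $r$ is a disjoint union of cusp neighborhoods. Our compact core is the connected set $M_\epsilon=M\setminus M_{<\epsilon}$. In the upper half-space model, the boundary of a component of $M_{<r}$ lies at height proportional to $1/\sinh r$. Hence $\vol(M_{<r})$ is proportional to $\sinh^2r$, so that $\vol(M_{<\epsilon})\leq\frac14\vol(M_{<2\epsilon})$ and
\begin{equation}\label{eq:vol}
\vol(M)\leq 2\vol(M_\epsilon).
\end{equation}

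\begin{lemma}\label{lem:graph}
Let $H<\Gamma$ be a QF surface subgroup of genus $g$. There are a connected graph $Y$ of rank $2g$ with at most $kg$ edges, and a map $f\colon Y\to M$, such that $f_*\pi_1(Y)$ is conjugate to $H$ and every edge maps to a path of length at most $2\epsilon$ in the $2\epsilon$-neighborhood of $M_\epsilon$.
\end{lemma}

\begin{proof}
Realize $H$ by a pleated surface \cite[Section 8.8]{Thu}. This gives a closed hyperbolic surface $S$ of genus $g$ and a $1$-Lipschitz map $f\colon S\to M$ that induces an isomorphism onto a conjugate of $H$. As $H$ has no parabolics, every essential loop in $S$ has length at least $\sys(M)\geq4\epsilon$.

Take a maximal $\epsilon$-separated subset of $S$, say with $N$ points. The disks of radius $\epsilon/2$ about them are embedded and disjoint, and $S$ has area $4\pi(g-1)$, so $N\leq16g/\epsilon^2$. The Voronoi cells of this subset are convex polygons of diameter at most $2\epsilon$. Every vertex has valence at least $3$, so the number $E$ of edges satisfies $2-2g\leq N-E/3$. Thus $E\leq kg$.

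Call a closed cell \emph{thin} if $f$ maps it into $M_{<\epsilon}$, and call an edge \emph{thin} if both adjacent cells are. Starting with the $1$-skeleton, repeatedly erase an open edge whose two sides lie in different complementary regions. This keeps the graph connected and the regions open disks. In a first stage erase only thin edges, for as long as possible. Then erase arbitrary edges until one region remains. Finally, prune leaves until there are none. The complement of the resulting graph $Y$ is an open disk, so $Y$ has rank $2g$ and $\pi_1(Y)\to\pi_1(S)$ is onto.

Suppose that a thin edge $e$ survives in $Y$. After the first stage, both sides of $e$ lay in a single region, made of thin cells. Hence the union of the thin cells contains a simple closed curve $\alpha$ which crosses $e$ once and otherwise misses $Y$. The loop $f(\alpha)$ lies in a cusp and $H$ has no parabolics, so $\alpha$ is null-homotopic and bounds a disk in $S$. The part of $Y$ in this disk has no cycle, because $S\setminus Y$ is connected. It therefore contains a leaf of $Y$, a contradiction. So each edge of $Y$ lies on a cell whose image meets $M_\epsilon$, and the lemma follows.
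\end{proof}

\begin{theorem}\label{thm:upper}
There is a constant $C_1$, determined by $\sys(M)$ and $\vol(M_\epsilon)$, such that $s(g,M)\leq(C_1g)^{2g}$ for every $g\geq2$.
\end{theorem}

\begin{proof}
Let $v(r)$ be the volume of a ball of radius $r$ in $\HH^3$. By \eqref{eq:vol}, a maximal $2\epsilon$-separated subset of $M_\epsilon$ has at most $J=2\vol(M_\epsilon)/v(\epsilon)$ points. The $2\epsilon$-balls about them cover the connected set $M_\epsilon$, whose diameter in $M$ is therefore at most $4\epsilon J$. Fix $p\in M_\epsilon$ and put $L=8\epsilon J+6\epsilon$. The $\epsilon$-balls about the lifts of $p$ are disjoint, so loops at $p$ of length at most $L$ represent at most $q=v(L+\epsilon)/v(\epsilon)$ elements of $\pi_1(M,p)$.

Given a QF surface subgroup $H$ of genus at most $g$, take $f\colon Y\to M$ from Lemma~\ref{lem:graph}, and join the image of each vertex to $p$ by a shortest path. Each oriented edge then gives a loop at $p$ of length at most $L$. Label the edge by the class of this loop. The labelled graph determines the conjugacy class of $H$.

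The graph $Y$ is a tree with at most $kg$ vertices, together with at most $2g$ further edges. By the Catalan bound there are at most $4^{kg}$ rooted trees of this size; orient their edges away from the root. The further edges form a multiset of at most $2g$ ordered pairs of vertices. There are at most $q^{kg}$ labellings. Using $\binom ab\leq(ea/b)^b$, we obtain
\[
s(g,M)\leq(4q)^{kg}\binom{(kg)^2+2g}{2g}\leq(4q)^{kg}(ek^2g)^{2g}.
\]
So $C_1=ek^2(4q)^{k/2}$ works.
\end{proof}

\begin{rem}
It does not matter where the cusps are truncated. Horoball packings of $\HH^3$ have density less than $6/7$ \cite{Bor}, so any core obtained by removing disjoint horoball neighborhoods of the cusps has volume at least $\vol(M)/7$.
\end{rem}

\section{The Lower Bound}\label{sec:lower}

We first embed the fundamental group of a $2$-complex in $\Gamma$. We then assemble closed surfaces in this complex and count them. Fix $o\in\HH^3$, write $|x|=d(o,xo)$ for $x\in\Gamma$, and let $\Lambda(H)$ denote the limit set of a subgroup $H$.

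\subsection{Review of Ubiquity, Separability and Links}

We quote three results.

\begin{theorem}[{Cooper--Futer \cite[Theorem 1.1]{CF}}]\label{thm:ubiq}
Any two geodesic planes at positive distance in $\HH^3$ are separated by a lift of a closed immersed QF surface in $M$. In particular, any two distinct points of $\partial\HH^3$ lie in different components of $\partial\HH^3\setminus\Lambda(H)$ for some QF surface subgroup $H<\Gamma$.
\end{theorem}

\begin{theorem}[Scott \cite{Sco}]\label{thm:scott}
Let $\HH^2/A$ be a closed hyperbolic surface and let $F<A$ be finitely generated.
\begin{enumerate}
\item Every finite subset of $A\setminus F$ is disjoint from some finite-index subgroup of $A$ containing $F$.
\item Every compact subset of $\HH^2/F$ embeds in $\HH^2/A'$ for some finite-index subgroup $A'<A$ containing $F$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Link condition \cite[Chapters II.1, II.4, II.5]{BH}}]\label{thm:link}
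Let $X$ be a finite connected complex of hyperbolic triangles, in whose links every embedded cycle has length at least $2\pi$. Then the universal cover $\widetilde X$ is $\CAT(-1)$. A piecewise geodesic path in $\widetilde X$ is a geodesic if, at each of its points, the backward and forward directions are at distance at least $\pi$ in the link.
\end{theorem}

\subsection{Amalgamating Two Surfaces}

The next lemma is an instance of known combination theorems \cite{Git,BC08,MS}. We prove it using Short's argument for intersections \cite{Sho} and the shortest normal forms of Mart\'inez-Pedroza--Sisto \cite{MS}.

\begin{lemma}\label{lem:amalgam}
There are QF surface subgroups $A,B<\Gamma$ such that $F=A\cap B$ is nontrivial, finitely generated and of infinite index in $B$, and the natural map $A*_FB\to\Gamma$ is injective with convex cocompact image. These properties persist when $B$ is replaced by a finite-index subgroup containing $F$.
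\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ubiq}, there is a QF surface subgroup $A_0$, and a second one $B_0$ whose limit set separates two points of $\Lambda(A_0)$. The Jordan curves $\Lambda(A_0)$ and $\Lambda(B_0)$ are distinct and they meet. Put $F=A_0\cap B_0$. It has infinite index in $B_0$, since otherwise $\Lambda(B_0)\subset\Lambda(A_0)$ and the two curves would coincide.

By convex cocompactness there is $\kappa$ such that every geodesic from $o$ to a point of $A_0o\cup\Lambda(A_0)$ stays within $\kappa$ of $A_0o$, and likewise for $B_0$. Write $(y|z)_p=\frac12(d(p,y)+d(p,z)-d(y,z))$. Fix a hyperbolicity constant $\delta>0$ for $\HH^3$: the points of $[p,y]$ and $[p,z]$ at distance $(y|z)_p$ from $p$ are within $\delta$ of each other, and
\begin{equation}\label{eq:four}
\min\{(y|w)_p,(w|z)_p\}\leq(y|z)_p+\delta\qquad\text{for all }p,w,y,z.
\end{equation}
There is a constant $\lambda$ such that
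\begin{equation}\label{eq:inter}
d(p,A_0o)\leq\kappa+\delta\ \text{ and }\ d(p,B_0o)\leq\kappa+\delta
\quad\Longrightarrow\quad d(p,Fo)\leq\lambda.
\end{equation}
Indeed, suppose $p$ is within $\kappa+\delta$ of $ao$ and $bo$, with $a\in A_0$ and $b\in B_0$. Then $a^{-1}b$ takes one of finitely many values. For each value fix an expression $a_0^{-1}b_0$ with $a_0\in A_0$ and $b_0\in B_0$. Then $f=aa_0^{-1}=bb_0^{-1}$ lies in $F$, and $d(p,fo)\leq\kappa+\delta+|a_0|$.

By \eqref{eq:inter}, a ray from $o$ to a common limit point stays within $\lambda$ of $Fo$, so $F$ is infinite. Every segment $[o,fo]$ with $f\in F$ also stays within $\lambda$ of $Fo$, so $F$ is generated by its finitely many elements with $|f|\leq2\lambda+1$.

Put $\nu=\lambda+2\delta$. Let $A<A_0$ and $B<B_0$ be any finite-index subgroups containing $F$ such that $|x|\geq4\nu$ for all $x\in(A\cup B)\setminus F$. They exist by Theorem~\ref{thm:scott}(1). Write an element $w\notin F$ of $A*_FB$ as $x_1\cdots x_j$, with the $x_i$ alternately in $A\setminus F$ and $B\setminus F$, and with $\sum|x_i|$ as small as possible. Set $p_0=o$ and $p_i=x_1\cdots x_io$.

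For $0<i<j$ let $t=(p_{i-1}|p_{i+1})_{p_i}=(x_i^{-1}o\,|\,x_{i+1}o)_o$. The points at distance $t$ from $o$ on $[o,x_i^{-1}o]$ and $[o,x_{i+1}o]$ are within $\delta$ of each other. By \eqref{eq:inter}, both are within $\lambda+\delta$ of a point $fo$ with $f\in F$. Hence
\[
|x_if|+|f^{-1}x_{i+1}|\leq|x_i|+|x_{i+1}|-2t+2(\lambda+\delta),
\]
and minimality gives $t\leq\lambda+\delta$.

We claim that $(p_0|p_{i+1})_{p_i}\leq\nu$ for $0\leq i<j$. This is clear for $i=0$. If it holds for $i-1$, then $(p_{i-1}|p_0)_{p_i}=|x_i|-(p_0|p_i)_{p_{i-1}}>\nu$, so \eqref{eq:four} gives $(p_0|p_{i+1})_{p_i}\leq t+\delta\leq\nu$. The claim says that $d(p_0,p_{i+1})\geq d(p_0,p_i)+|x_{i+1}|-2\nu$. Summing, we get
\[
d(o,wo)\geq\tfrac12\textstyle\sum_i|x_i|>0 .
\]
So $A*_FB\to\Gamma$ is injective. Since $A$ and $B$ are convex cocompact, the word length of $w$ is at most a constant times $\sum|x_i|$, hence at most a constant times $d(o,wo)$. The last bound also holds for $w\in F<A$. So the image is convex cocompact.
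\end{proof}

We now give the amalgam a geometry of its own, unrelated to the metric of $M$.

\begin{lemma}\label{lem:complex}
There are a closed oriented hyperbolic surface $S$, a compact oriented hyperbolic surface $P$ with nonempty geodesic boundary, and a map $\phi\colon\partial P\to S$ running at unit speed along closed geodesics, such that the complex $X=S\cup_\phi P$ has the following properties:
\begin{enumerate}
\item $\pi_1(X)$ is isomorphic to a convex cocompact subgroup $G<\Gamma$;
\item every embedded cycle in a link of $X$ has length at least $2\pi$.
\end{enumerate}
Here $P$ may be disconnected, and the closed geodesics need not be simple, primitive or disjoint.
\end{lemma}

\begin{proof}
Take $A,B,F$ from Lemma~\ref{lem:amalgam}, and identify each of $A$ and $B$ with a cocompact Fuchsian group. Let $S=\HH^2/A$, and let $\Sigma$ be the closed $1$-neighborhood of the convex core in the cover of $\HH^2/B$ corresponding to $F$. This is a compact surface with fundamental group $F$, whose boundary is nonempty and consists of essential curves. By Theorem~\ref{thm:scott}(2), we may shrink $B$ so that $\Sigma$ embeds in $\HH^2/B$. Let $P$ be the closure of its complement.

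Choose a map $\phi\colon\Sigma\to S$ which induces the inclusion $F<A$ and takes each boundary curve at constant speed around a closed geodesic. Attaching $\HH^2/B$ to $S$ along $\Sigma$ by $\phi$ produces the space $X=S\cup_{\phi|\partial P}P$. By van Kampen's theorem $\pi_1(X)=A*_FB$, which proves (1).

Since $\Sigma$ is locally convex, the Gauss--Bonnet formula shows that each component of $P$ has negative Euler characteristic. So $P$ carries hyperbolic metrics with geodesic boundary of any prescribed lengths. We choose one for which $\phi|\partial P$ has unit speed, and subdivide $X$ into hyperbolic triangles.

The link of a point outside $S$ is a circle of length $2\pi$. The link of $x\in S$ is such a circle together with one extra arc for each point of $\partial P$ over $x$. Each extra arc has length $\pi$ and joins two antipodal points of the circle. An embedded cycle with no extra arc is the circle. One with exactly one extra arc also contains a half circle. Any other contains two extra arcs. This proves (2).
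\end{proof}

Identify $\pi_1(X)$ with $G$. By Theorem~\ref{thm:link}, $\widetilde X$ is $\CAT(-1)$. Since $X$ is compact and $G$ is convex cocompact, there is a $G$-equivariant quasi-isometric embedding
\[
\psi\colon\widetilde X\to\HH^3,
\]
and it induces an injection of ideal boundaries. We keep $X$ and $\psi$ fixed from now on.

\subsection{Assembling Closed Surfaces}

Let $c_1,\dots,c_r$ be the boundary curves of $P$. By Theorem~\ref{thm:scott}(2), applied to a cyclic subgroup, the loop $\phi|c_i$ lifts to a simple closed geodesic in some finite cover $S_i$ of $S$.

We may assume that $S_1$ has odd genus $h\geq3$ and that the lift of $c_1$ is nonseparating. To arrange this, pass to the double cover given by a nonzero homomorphism $\pi_1(S_1)\to\Z/2$ which vanishes on the curve. If the curve separates, choose the homomorphism to be nonzero on each side.

Cut $S_i$ along the chosen lift of $c_i$, and call the result $T_i$. Its boundary consists of two copies of $c_i$, with opposite boundary orientations. Take two oppositely oriented copies $P^+,P^-$ of $P$. For $2\leq i\leq r$, glue one boundary curve of $T_i$ to $c_i\subset P^+$ and the other to $c_i\subset P^-$, so that the orientations match. Discard any closed components. We obtain an oriented hyperbolic surface $W$, bounded by the two copies of $c_1$, with a natural map to $X$.

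We close up $W$ using covers of $S_1$. Fix a component $\widetilde S\cong\HH^2$ of the preimage of $S$ in $\widetilde X$, and write $S_1=\widetilde S/A_1$. Let $\ell\subset\widetilde S$ be a line covering the chosen simple geodesic in $S_1$, and let $\langle c\rangle$ be its stabilizer in $A_1$. Put
\[
\KK_m=\{K<A_1 : [A_1:K]=m,\ c\in K\}.
\]
For $K\in\KK_m$, the curve $\ell/\langle c\rangle$ embeds in $\widetilde S/K$. It is nonseparating, since its image in $S_1$ is nonzero in homology. Cutting along this one curve gives a connected surface $T_K$ bounded by two copies of $c_1$. Define
\[
Z_K=W\cup T_K,
\]
again matching orientations. This is a closed, connected, oriented hyperbolic surface with a natural map to $X$. Its genus is
\begin{equation}\label{eq:genus}
m(h-1)+b,\qquad\text{where } b=1-\chi(W)/2 .
\end{equation}

\begin{lemma}\label{lem:plane}
The map $Z_K\to X$ lifts to an isometric embedding $\widetilde Z_K\to\widetilde X$.
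\end{lemma}

\begin{proof}
At each point of $Z_K$, the circle of directions maps onto an embedded cycle of length $2\pi$ in a link of $X$. This is clear away from the gluing curves. On a gluing curve, the side in $P^\pm$ gives an extra arc, and the other side gives a half circle with the same endpoints. Antipodal points of such a cycle are at distance $\pi$ in the link, for a shorter path between them would create an embedded cycle of length less than $2\pi$. By Theorem~\ref{thm:link}, geodesics of $\widetilde Z_K$ map to geodesics of $\widetilde X$.
\end{proof}

Fix a side of $\ell$ in $\widetilde S$, and let $D_K$ be the closure of the component of $\widetilde S\setminus K\ell$ adjacent to $\ell$ on that side. It is a universal cover of $T_K$. Choose the lift in Lemma~\ref{lem:plane} that extends the inclusion $D_K\subset\widetilde X$, and call its image $\Pi_K$. The corresponding homomorphism $\pi_1(Z_K)\to G$ is injective, and its image $H_K$ acts cocompactly on the plane $\Pi_K$. Since $\psi$ is a quasi-isometric embedding, \emph{$H_K$ is a QF surface subgroup of $\Gamma$, with limit set $\psi(\partial\Pi_K)$.}

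\subsection{Counting Commensurability Classes}

\begin{lemma}\label{lem:recover}
The limit set $\Lambda(H_K)$ determines $K$.
\end{lemma}

\begin{proof}
The limit set determines $\partial\Pi_K$, and hence $\Pi_K$, which is the union of the lines of $\widetilde X$ with both ends in $\partial\Pi_K$. The preimage of $S$ in $Z_K$ has $T_K$ as a component. So $D_K$ is the component of $\Pi_K\cap\widetilde S$ that contains $\ell$, and it is determined too. It remains to see that $K$ is generated by
\[
\{a\in A_1 : a\ell\text{ is a boundary line of }D_K\}.
\]
This set lies in $K$, because the boundary lines are $K$-translates of $\ell$ and the stabilizer $\langle c\rangle$ of $\ell$ lies in $K$. It contains the stabilizer $\pi_1(T_K)$ of $D_K$ in $K$. It also contains an element of $K$ which carries the region on the other side of $\ell$ to $D_K$. Together these generate $K$, which is an HNN extension of $\pi_1(T_K)$.
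\end{proof}

\begin{lemma}\label{lem:mult}
There is a constant $C$, independent of $m$, such that each commensurability class contains $H_K$ for at most $Cm$ subgroups $K\in\KK_m$.
\end{lemma}

\begin{proof}
All implied constants below are independent of $m$ and $K$. Move the basepoint $o$ so that it lies on $\psi(\ell)$, and fix $K\in\KK_m$. If $H_{K'}$ is commensurable with $H_K$, then $\gamma\Lambda(H_{K'})=\Lambda(H_K)$ for some $\gamma\in\Gamma$. The coset $H_K\gamma$ determines $\Lambda(H_{K'})=\gamma^{-1}\Lambda(H_K)$, and hence $K'$ by Lemma~\ref{lem:recover}. So it suffices to show that $O(m)$ cosets occur.

Since $\ell\subset\Pi_{K'}$, the quasigeodesic $\gamma\psi(\ell)$ has the same ends as $\psi(\ell')$ for some line $\ell'\subset\Pi_K$. By the Morse lemma, $\gamma o$ is within distance $O(1)$ of $\psi(\Pi_K)$. The surface $Z_K$ is a union of $O(m)$ geodesic triangles of diameter $O(1)$: take a fixed triangulation of $W$, and lift to $T_K$ a fixed triangulation of $S_1$ having $\ell/\langle c\rangle$ in its $1$-skeleton. Therefore, modulo $H_K$, all the points $\gamma o$ lie in $O(m)$ balls of radius $O(1)$ in $\HH^3$. As $\Gamma$ is discrete, each such ball contains $\gamma o$ for $O(1)$ elements $\gamma\in\Gamma$.
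\end{proof}

\begin{lemma}\label{lem:covers}
For every $m\geq1$ we have $|\KK_m|\geq(m!)^{2h-2}/(m^24^m)$.
\end{lemma}

\begin{proof}
As $h$ is odd and $c$ is nonseparating, $S_1$ is the union of two surfaces of genus $(h-1)/2$ along two boundary curves, one of which is $c$. Thus
\[
A_1=\langle c,t,x_1,\dots,x_{h-1},y_1,\dots,y_{h-1}\mid t\,c\,u(x)\,t^{-1}=c\,u(y)\rangle,
\]
where $u(x)=[x_1,x_2]\cdots[x_{h-2},x_{h-1}]$.

We construct actions of $A_1$ on $\{1,\dots,m\}$. Let $c$ act by any of the $(m-1)!$ permutations $\sigma$ that fix $1$. There are $(m!)^{h-1}/m$ tuples $x$ of $h-1$ permutations whose first entry is an $m$-cycle, and there are at most $2^m$ cycle types. So there is a set of at least $(m!)^{h-1}/(m2^m)$ such tuples on which the cycle type of $\sigma u(x)$ is constant. For any $x$ and $y$ in this set, some permutation $t$ satisfies the relation.

This gives at least $(m-1)!\,(m!)^{2h-2}/(m^24^m)$ transitive actions in which $c$ fixes $1$. In each of them the stabilizer of $1$ belongs to $\KK_m$. A subgroup of index $m$ is the stabilizer of $1$ in exactly $(m-1)!$ transitive actions, and the bound follows.
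\end{proof}

\begin{theorem}\label{thm:lower}
With $C_2=1/(6h)$, we have $n(g,M)\geq(C_2g)^{2g}$ for all large $g$.
\end{theorem}

\begin{proof}
Let $m=\lfloor(g-b)/(h-1)\rfloor$. By \eqref{eq:genus}, the groups $H_K$ with $K\in\KK_m$ have genus at most $g$. For large $g$ we have $g/h\leq m\leq g$ and $m(h-1)\geq g-b-h$. Lemmas~\ref{lem:mult} and~\ref{lem:covers}, together with $m!\geq(m/e)^m$, give
\[
n(g,M)\geq\frac{(m!)^{2h-2}}{Cm^34^m}
\geq\frac1{Cg^34^g}\Bigl(\frac g{eh}\Bigr)^{2(g-b-h)} .
\]
The right side is $(g/2eh)^{2g}$ divided by a polynomial in $g$. Since $2e<6$, it eventually exceeds $(g/6h)^{2g}$.
\end{proof}

Conjugate subgroups are commensurable, so $n(g,M)\leq s(g,M)$. Theorems~\ref{thm:upper} and~\ref{thm:lower} now prove Theorem~\ref{main}.

\begin{rem}
In this section, dimension three and finite volume were used only to choose $A_0$ and $B_0$. The same lower bound therefore holds for the convex cocompact surface subgroups of any torsion-free discrete group of isometries of $\HH^d$, provided two of them have limit sets which meet but do not coincide. This covers closed hyperbolic $3$-manifolds, where Theorem~\ref{thm:ubiq} is due to \cite{KM}. It also covers nonorientable cusped $M$, by choosing $A_0$ and $B_0$ in the orientation cover. Theorem~\ref{thm:upper} does not use orientability, so Theorem~\ref{main} holds for these manifolds as well.
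\end{rem}

\end{document}
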